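\documentclass[10pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Tr}{Tr}

\title{On the maximum number of rational points of a curve\\ as a function of the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $N_q(\fg)$ be the maximum number of rational points on a curve of genus $\fg$ over $\F$. We show that, for fixed $q$, this need not be a non-decreasing function of $\fg$. If $q\geq 256$ is a square, then every curve whose genus exceeds that of the Hermitian curve by one has fewer rational points than the Hermitian curve. For large $q$, the function $N_q(\fg)$ drops by at least $cq^{3/4}$ after the genus of the Hermitian, the Suzuki and the Ree curve, and it does not recover within the next $cq^{1/4}$ genera; here $c>0$ is an absolute constant. We also prove that over a field of square order a curve of genus $\fg\geq 36\sqrt q$ either attains the Hasse-Weil bound or misses it by at least $\min\{\fg^2/(15q),\,\fg/(6q^{1/4})\}$. These results come from lower bounds on the norm of a homomorphism between the Jacobians of two curves with many points.
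\end{abstract}

\section{Introduction}
The maximum number $N_q(\fg)$ of $\F$-rational points on a (projective, nonsingular, geometrically irreducible) curve of genus $\fg$ over $\F$ has been studied systematically since the work of Ihara \cite{Ihara} and Serre \cite{Serre}; see \cite{vdG1,vdG2} for surveys and open questions. For fixed $q$, it is bounded above by the Hasse-Weil bound $q+1+2\fg\sqrt q$, and below by a positive multiple of $\fg$; see \cite{EHKPWZ}. The bounds of Hasse-Weil, Serre, Ihara and Oesterl\'e all increase with $\fg$, and a basic question is whether the same is true of the function itself:
\begin{equation}
\label{eqquestion}
\mbox{is $N_q(\fg+1)\geq N_q(\fg)$ for all $q$ and $\fg$?}
\end{equation}
To our knowledge this has remained undecided. In this paper we show that the answer is negative.

The natural candidates for a failure of (\ref{eqquestion}) are the genera of exceptionally good curves. For square $q$, the Hermitian curve has genus $\fg_0=\frac12(q-\sqrt q)$ and $q^{3/2}+1$ rational points. In genus $\fg_0+1$, Ihara's bound still allows $q^{3/2}+\frac32\sqrt q+O(1)$ points, and for large $q$ its refinement by Hallouin, Moustrou and Perret \cite{HMP} saves at most one of them. What is needed is to rule out every \emph{defect}, that is, every distance from the Hasse-Weil bound, up to $2\sqrt q$. Curves of small defect have been excluded by means of indecomposability of the Jacobian, Honda-Tate theory and gluing of abelian varieties; see \cite{Serre,Lauter,HL1,HL2}. For square $q$ and large genus, Howe and Lauter rule out the defects $2$, $3$ and $4$ \cite[Theorem 3]{HL1}. Their methods also handle many larger defects when $q$ and $\fg$ are given, or when the isogeny class has a special shape. Zieve, as reported in \cite[Section 1]{HL1}, found pairs $(q,\fg)$ with $\fg/q\to\frac12$ for which the earlier bounds are arbitrarily far from $N_q(\fg)$.

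In Section \ref{secsub} we bound from below the degree of the theta divisor on any abelian subvariety of the Jacobian of a curve with many points. For an elliptic subvariety, this is essentially the count of points in the fibres of an elliptic subcover made in \cite[Proposition 13]{HL1}. We count instead the rational points in the fibres of a map defined on a power of the curve, and this works in any dimension.

In Section \ref{secherm} we answer (\ref{eqquestion}). Theorem \ref{thmherm} states that
$$N_q(\fg_0+1)<N_q(\fg_0)\quad\mbox{for every square $q\geq 256$}.$$
For instance, $N_{256}(121)<N_{256}(120)=4097$.

In Section \ref{secnorm} we obtain a lower bound on the norm of a non-zero homomorphism between two Jacobians which is stronger for large $q$; see Theorem \ref{thmnorm}. Following Debarre \cite{Debarre}, we apply Castelnuovo's bound to a curve lying in an abelian variety. The gain comes from an interpolation lemma, which turns the estimate of Section \ref{secsub} into a lower bound on the dimension of the projective space spanned by that curve.

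In Section \ref{secdefect} we deduce that, for square $q$, a non-maximal curve of genus $\fg\geq36\sqrt q$ has defect at least
$$\min\left\{\frac{\fg^2}{15q},\,\frac{\fg}{6q^{1/4}}\right\};$$
see Theorem \ref{thmdefect}. Throughout the gap $\frac14(\sqrt q-1)^2<\fg<\fg_0$ in the genera of maximal curves, this lowers the Hasse-Weil bound by an amount of order $q^{3/4}$.

In Section \ref{secDL} we treat the Hermitian, Suzuki and Ree curves together, so that non-square fields are also included. If such a curve has genus $\fg_0$, then
$$N_q(\fg)\leq N_q(\fg_0)-cq^{3/4}\quad\mbox{for}\quad \fg_0<\fg\leq\fg_0+cq^{1/4},$$
with an absolute constant $c>0$; see Theorem \ref{thmDL}.

\section{Background on Jacobians}
\label{secjac}
Throughout, $\K$ is an algebraic closure of $\F$, and $\cX$, $\cX'$ are projective, nonsingular, geometrically irreducible curves of positive genus over $\F$. We write $\fg$ for the genus of $\cX$, $J$ for its Jacobian, $\Theta$ for a theta divisor, $\lambda\colon J\to\widehat J$ for the canonical principal polarisation, and $\iota\colon\cX\to J$ for an Abel-Jacobi map. The base point of $\iota$ is taken to be $\F$-rational whenever such a point exists. The same symbols with a prime refer to $\cX'$. Our general references are \cite{Mumford} and \cite{Milne}.

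The first result collects standard properties of $\iota$; the last assertion is Poincar\'e's formula. See \cite{Milne} and, for Poincar\'e's formula in any characteristic, \cite{Matsusaka,Mattuck}.
\begin{result}
\label{respoincare}
Pull-back by $\iota$ is an isomorphism from $H^0(J,\Omega^1)$ onto $H^0(\cX,\Omega^1)$. For $1\leq k\leq\fg$, the map $(P_1,\ldots,P_k)\mapsto\iota(P_1)+\cdots+\iota(P_k)$ has degree $k!$ onto its image $W_k$, and $W_k$ is numerically equivalent to $\Theta^{\fg-k}/(\fg-k)!$.
\end{result}

For an abelian subvariety $A$ of $J$ of dimension $k$, put
$$\chi(A)=\frac{\Theta^k\cdot A}{k!}.$$
By the Riemann-Roch theorem, the restriction of $\mathcal O(n\Theta)$ to $A$ has $n^k\chi(A)$ independent sections for $n\geq1$, and the polarisation induced on $A$ has degree $\chi(A)^2$; see \cite[Section 16]{Mumford}.
\begin{result}
\label{rescomplement}
Let $i\colon A\to J$ be the inclusion of an abelian subvariety defined over $\F$, and let $s=\widehat{i}\circ\lambda\colon J\to\widehat A$. Then the following hold.
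\begin{itemize}
\item[\rm(i)] $s\circ i$ is an isogeny of degree $\chi(A)^2$.
\item[\rm(ii)] $s$ is smooth and surjective, and its scheme-theoretic kernel is an abelian subvariety $B$ of dimension $\fg-\dim A$.
\item[\rm(iii)] $\chi(B)=\chi(A)$.
\end{itemize}
\end{result}
In fact, $s\circ i$ is the induced polarisation, and (ii) holds because the dual of the exact sequence $0\to A\to J\to J/A\to0$ is exact. Since $\lambda$ is symmetric, the same construction applied to $B$ gives back $A$. Hence the polarisations induced on $A$ and on $B$ have the same kernel, namely the group scheme $A\cap B$, and (iii) follows.

For a homomorphism $u\colon J\to J'$, let $u^\dagger=\lambda^{-1}\widehat u\lambda'\colon J'\to J$ be its adjoint. The \emph{norm} of $u$ is
$$\delta(u)=\tfrac12\Tr(u^\dagger u).$$
Traces and eigenvalues of endomorphisms refer to a Tate module at a prime not dividing $q$. The next result expresses the positivity of the Rosati involution; see \cite[Section 21]{Mumford}.
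\begin{result}
\label{resrosati}
The eigenvalues of $u^\dagger u$ are non-negative real numbers, and $\delta(u)$ is the degree of the line bundle $(u\circ\iota)^*\mathcal O(\Theta')$ on $\cX$. Furthermore, $\delta(u)=0$ only for $u=0$.
\end{result}
The formula for the degree is obtained by comparing the coefficients of $n^{2\fg-1}$ in
$$\deg(n+u^\dagger u)=\bigl((n\Theta+u^*\Theta')^{\fg}/\fg!\bigr)^2$$
and using Result \ref{respoincare} for $k=1$.

Finally, we need a weak form of Castelnuovo's bound. It is valid in every characteristic; see \cite{Rathmann} and \cite[Chapter 7]{HKT}.
\begin{result}
\label{rescastelnuovo}
An irreducible curve of degree $d$ over $\K$ which spans a projective space of dimension $\rho\geq2$ has $d\geq\rho$, and its geometric genus is at most $d^2/(2(\rho-1))$.
\end{result}

\section{Background on curves with many points}
\label{secmany}
Let $N(\cX)=|\cX(\F)|$, and let $\pi$ be the Frobenius endomorphism of $J$. The following is due to Weil; see \cite{Serre} and \cite[Section 21]{Mumford}.
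\begin{result}
\label{resweil}
The eigenvalues $\alpha_1,\bar\alpha_1,\ldots,\alpha_\fg,\bar\alpha_\fg$ of $\pi$ have absolute value $\sqrt q$, and $\pi^\dagger\pi=q$. For $i\geq1$,
\begin{equation}
\label{eqweil}
M_i:=|\cX(\mathbb F_{q^i})|=q^i+1-\sum_{j=1}^{\fg}(\alpha_j^i+\bar\alpha_j^i).
\end{equation}
An abelian variety of dimension $k$ over $\F$ has at most $(\sqrt q+1)^{2k}$ rational points.
\end{result}
When $q$ is a square, the \emph{defect} of $\cX$ is the non-negative integer
$$\delta(\cX)=q+1+2\fg\sqrt q-N(\cX),$$
and $\cX$ is \emph{maximal} if its defect is zero. Part (i) below is due to Ihara \cite{Ihara}, and part (ii) to Fuhrmann and Torres \cite{FT}.
\begin{result}
\label{resmaximal}
Let $q$ be a square, and let $\fg$ be the genus of a maximal curve over $\F$. Then
\begin{itemize}
\item[\rm(i)] $\fg\leq\frac12(q-\sqrt q)$;
\item[\rm(ii)] either $\fg=\frac12(q-\sqrt q)$ or $\fg\leq\frac14(\sqrt q-1)^2$.
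\end{itemize}
\end{result}
The Deligne-Lusztig curves form three families; see \cite{Hansen} and \cite[Chapter 12]{HKT}.
\begin{result}
\label{resDL}
In each of the following cases there is a curve of genus $\fg_0$ over $\F$ with $n_0$ rational points, and $N_q(\fg_0)=n_0$.
\begin{itemize}
\item[\rm(H)] Hermitian curve: $q$ is a square, $\fg_0=\frac12(q-\sqrt q)$, $n_0=q^{3/2}+1$.
\item[\rm(S)] Suzuki curve: $q=2q_0^2$ with $q_0=2^m$, $m\geq1$, $\fg_0=q_0(q-1)$, $n_0=q^2+1$.
\item[\rm(R)] Ree curve: $q=3q_0^2$ with $q_0=3^m$, $m\geq1$, $\fg_0=\frac32q_0(q-1)(q+q_0+1)$, $n_0=q^3+1$.
\end{itemize}
\end{result}

\section{Abelian subvarieties of the Jacobian}
\label{secsub}
Our estimates are expressed in terms of
\begin{equation}
\label{eqgamma}
\gamma(\cX)=\frac{N(\cX)-2\fg+2}{(\sqrt q+1)^2}.
\end{equation}
For large $q$ and a curve with many points, this is close to $N(\cX)/(q+1)$, the usual lower bound on the gonality.

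\begin{prop}
\label{propcount}
Suppose that $\gamma(\cX)>0$. If $A$ is an abelian subvariety of $J$ defined over $\F$, of dimension $k\geq1$, then
$$k!\,\chi(A)\geq\gamma(\cX)^k.$$
\end{prop}
\begin{proof}
Put $N=N(\cX)$. Since $N>2\fg-2\geq0$, the map $\iota$ is defined over $\F$. With $s$ and $B$ as in Result \ref{rescomplement}, consider the $\F$-morphism
$$\sigma\colon\cX^k\to\widehat A,\qquad \sigma(P_1,\ldots,P_k)=s\bigl(\iota(P_1)+\cdots+\iota(P_k)\bigr).$$
The fibres of $s$ are the translates of $B$. From Results \ref{respoincare} and \ref{rescomplement},
\begin{equation}
\label{eqdegsigma}
\deg\sigma=k!\,(W_k\cdot B)=k!\,\chi(B)=k!\,\chi(A).
\end{equation}

Let $V$ be the space of regular differentials on $\cX$, over $\K$, obtained by pulling back $H^0(\widehat A,\Omega^1)$ along $s\circ\iota$. Since $s$ is smooth, Result \ref{respoincare} gives $\dim V=k$. The cotangent map of $\sigma$ at $(P_1,\ldots,P_k)$ is the evaluation map $\omega\mapsto(\omega(P_1),\ldots,\omega(P_k))$ on $V$. Therefore $\sigma$ is \'etale at $(P_1,\ldots,P_k)$ if and only if these $k$ points impose independent conditions on $V$.

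We count the $k$-tuples of rational points with this property. Suppose that $j\leq k$, and that $P_1,\ldots,P_{j-1}\in\cX(\F)$ impose independent conditions. Some non-zero $\omega\in V$ vanishes at all of them. Every $P_j\in\cX(\F)$ which is not a zero of $\omega$ imposes a further condition, and $\omega$ has at most $2\fg-2$ zeros. Hence $\sigma$ is \'etale at no fewer than $(N-2\fg+2)^k$ points of $\cX(\F)^k$.

All these points are mapped into $\widehat A(\F)$. On the other hand, a fibre of $\sigma$ contains at most $\deg\sigma$ points at which $\sigma$ is \'etale, because a separated \'etale morphism to an irreducible variety has no geometric fibre larger than the generic one. By (\ref{eqdegsigma}) and Result \ref{resweil},
$$(N-2\fg+2)^k\leq k!\,\chi(A)\,|\widehat A(\F)|\leq k!\,\chi(A)\,(\sqrt q+1)^{2k}.\qedhere$$
\end{proof}

A homomorphism of small norm produces abelian subvarieties of small degree. The following lemma is akin to the gluing estimate in \cite[Lemma 7]{HL1}.
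\begin{lem}
\label{lemglue}
Let $u\colon J\to J'$ be a non-zero homomorphism defined over $\F$. Then $A=u^\dagger(J')$ and $A'=u(J)$ have the same dimension $k\geq1$, and
$$\chi(A)\chi(A')\leq\bigl(\delta(u)/k\bigr)^k.$$
In particular, $k\leq\delta(u)$.
\end{lem}
\begin{proof}
Write $u^\dagger=i\circ w$, where $w\colon J'\to A$ is surjective and $i$ is the inclusion. Taking adjoints gives $u=\eta\circ s$, with $s$ as in Result \ref{rescomplement} and $\eta=(\lambda')^{-1}\widehat w$. Since $w$ is surjective, $\eta$ has finite kernel, and hence it is an isogeny from $\widehat A$ onto $A'$. Thus $\dim A'=\dim A$. Also, $u|_A=\eta\circ s\circ i$ is an isogeny from $A$ onto $A'$ of degree at least $\chi(A)^2$. In the same way, $u^\dagger|_{A'}$ is an isogeny from $A'$ onto $A$ of degree at least $\chi(A')^2$.

It follows that the restriction of $u^\dagger u$ to $A$ is an isogeny of degree at least $\chi(A)^2\chi(A')^2$. This degree is the product of its $2k$ eigenvalues, which are positive by Result \ref{resrosati}. Their sum is $2\delta(u)$, since $u^\dagger u$ maps $J$ into $A$. The inequality between the arithmetic and geometric means now gives the first assertion. The second follows from $\chi(A)\chi(A')\geq1$.
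\end{proof}

For real $t\geq1$, put
$$\Phi(t)=\frac te\,\exp\left(\frac{2+\log t}{2t}\right).$$
\begin{prop}
\label{propfirst}
The function $\Phi$ is increasing. If $\gamma(\cX)$ and $\gamma(\cX')$ are positive, and $u\colon J\to J'$ is a non-zero homomorphism defined over $\F$, then
$$\gamma(\cX)\gamma(\cX')\leq\Phi(\delta(u))^2.$$
\end{prop}
\begin{proof}
Let $h(t)=\Phi(t)^2/t$. The derivative of $\log h(t)$ is $(t-1-\log t)/t^2\geq0$. Hence $h$ is non-decreasing, and $\Phi$ is increasing. Furthermore, the inequality $k!\leq e\,k^{k+1/2}e^{-k}$ gives $(k!)^{1/k}\leq\Phi(k)$ for every $k\geq1$. Apply Proposition \ref{propcount} to the subvarieties $A$ and $A'$ in Lemma \ref{lemglue}. With $\delta=\delta(u)$, we obtain
$$\gamma(\cX)\gamma(\cX')\leq(k!)^{2/k}\bigl(\chi(A)\chi(A')\bigr)^{1/k}\leq\delta\,h(k)\leq\delta\,h(\delta)=\Phi(\delta)^2.\qedhere$$
\end{proof}

\section{The genus next to that of the Hermitian curve}
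\label{secherm}
In this section $q=\ell^2$, where $\ell$ is a prime power. The endomorphism $\pi+\ell$ vanishes exactly for maximal curves, but its norm is $\ell\,\delta(\cX)$, which is too large for our purpose. The factor $\ell$ can be removed by splitting off one half of the Frobenius map.

\begin{lem}
\label{lemhalf}
Let $\cX'=\cX^{(\ell)}$ be the conjugate of $\cX$ under the automorphism $x\mapsto x^\ell$ of $\F$. Then $\gamma(\cX')=\gamma(\cX)$, and there is a homomorphism $u\colon J\to J'$ defined over $\F$ such that $\delta(u)=\delta(\cX)$.
\end{lem}
\begin{proof}
Conjugate curves have the same genus and the same number of rational points. The relative Frobenius morphisms $F\colon\cX\to\cX'$ and $F'\colon\cX'\to\cX^{(q)}=\cX$ are defined over $\F$ and have degree $\ell$. Their composite is the $q$-Frobenius map of $\cX$. Let $\varphi=F_*$ and $\psi=F'_*$ be the induced isogenies of Jacobians, so that $\pi=\psi\varphi$. Since $\varphi^\dagger=F^*$, we have $\varphi\varphi^\dagger=\ell$, and hence $\varphi^\dagger\varphi=\ell$. Likewise, $\psi\psi^\dagger=\ell$. For $u=\varphi+\psi^\dagger$ this yields
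$$u^\dagger u=(\varphi^\dagger+\psi)(\varphi+\psi^\dagger)=2\ell+\pi+\pi^\dagger.$$
Therefore $\delta(u)=2\fg\ell+\Tr(\pi)=2\fg\ell+q+1-N(\cX)$.
\end{proof}

\begin{thm}
\label{thmherm}
Let $q\geq256$ be a square, and let $\fg_0=\frac12(q-\sqrt q)$. Then
$$N_q(\fg_0+1)<N_q(\fg_0)=q^{3/2}+1.$$
In particular, $N_q(\fg)$ is not a non-decreasing function of $\fg$.
\end{thm}
\begin{proof}
Suppose that $\cX$ has genus $\fg_0+1$ and $N(\cX)\geq\ell^3+1$. The Hasse-Weil bound in this genus is $\ell^3+1+2\ell$, and it is not attained, by Result \ref{resmaximal}(i). Thus $1\leq\delta(\cX)\leq2\ell$. Also, $2\fg-2=\ell^2-\ell$, whence
$$\gamma(\cX)\geq\frac{\ell^3-\ell^2+\ell+1}{(\ell+1)^2}=\ell-3+\frac{6\ell+4}{(\ell+1)^2}>\ell-3.$$
The homomorphism in Lemma \ref{lemhalf} is non-zero, so Proposition \ref{propfirst} gives $\gamma(\cX)\leq\Phi(2\ell)$. Since $(2+\log t)/t$ decreases for $t\geq1$, and $\ell\geq16$,
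$$\ell-3<\Phi(2\ell)\leq\frac{2\ell}{e}\exp\left(\frac{2+\log32}{64}\right)<0.81\,\ell.$$
This forces $\ell<16$, a contradiction.
\end{proof}

\begin{remark}
Some restriction on $q$ is necessary, as $N_4(1)=9<10=N_4(2)$ and $N_9(3)=28<30=N_9(4)$; see \cite{Serre}. We leave open whether the inequality in Theorem \ref{thmherm} holds for the squares $q$ with $16\leq q\leq169$.
\end{remark}

\section{The norm of a homomorphism between Jacobians}
\label{secnorm}
In this section $q$ is again arbitrary. We first show that an ample line bundle with many sections on an abelian variety retains many of them on a suitable translate of a generating curve. The proof is a grid argument of the kind used in polynomial interpolation.

\begin{lem}
\label{leminterp}
Let $Z$ be an abelian variety of dimension $k\geq1$ over $\K$, and let $L$ be an ample line bundle on $Z$. Let $Y\subseteq Z$ be a reduced irreducible curve which contains $0$ and generates $Z$. Denote by $r$ the largest rank, as $a$ ranges over $Z$, of the restriction map $H^0(Z,L)\to H^0(a+Y,L|_{a+Y})$. Then
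$$\dim H^0(Z,L)\leq\binom{r+k-1}{k}.$$
\end{lem}
\begin{proof}
Put $Y_0=\{0\}$ and $Y_{j+1}=Y_j+Y$. These sets form an increasing chain of irreducible closed subvarieties. If $Y_{j+1}=Y_j$, then the chain is constant from that point on, and $Y_j=Z$ because $Y$ generates $Z$. Hence the dimension increases at each step until $Z$ is reached, and $Y_k=Z$.

Since $L$ has a non-zero section, $r\geq1$. Choose $a_0$ at which the rank is $r$, and choose $y_1,\ldots,y_r\in Y$ such that the points $a_0+y_i$ impose independent conditions on $H^0(Z,L)$. Let $U$ be the set of all $a\in Z$ for which $a+y_1,\ldots,a+y_r$ impose independent conditions. Then $U$ is open and non-empty. The maximality of $r$ shows that
\begin{equation}
\label{eqstar}
\mbox{for $a\in U$, a section vanishing at $a+y_1,\ldots,a+y_r$ vanishes on $a+Y$.}
\end{equation}
Let $S_j$ be the set of all sums of $j$ of the points $y_i$, repetitions being allowed, with $S_0=\{0\}$. Then $S_j\subseteq Y_j$ and $|S_k|\leq\binom{r+k-1}{k}$. As $S_{k-1}$ is finite, there exists $a\in Z$ with $a+S_{k-1}\subseteq U$. It suffices to prove that a section $\theta$ of $L$ which vanishes on $a+S_k$ is zero.

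We show by induction on $j$ that $\theta$ vanishes on $a+S_{k-j}+Y_j$. For $j=0$ this is the hypothesis. Assume it for some $j<k$, and take $x\in S_{k-j-1}$. The set
$$Y_j^\circ=\{z\in Y_j\mid a+x+z\in U\}$$
is open in $Y_j$. It contains $S_j$, so it is dense in $Y_j$. For $z\in Y_j^\circ$, the points $a+x+z+y_i$ belong to $a+S_{k-j}+Y_j$, and hence they are zeros of $\theta$. By (\ref{eqstar}), $\theta$ vanishes on $a+x+z+Y$. Since $Y_j^\circ+Y$ is dense in $Y_{j+1}$, it vanishes on $a+x+Y_{j+1}$. This completes the induction. For $j=k$ we find that $\theta$ vanishes on $Z$.
\end{proof}

\begin{thm}
\label{thmnorm}
Let $u\colon J\to J'$ be a non-zero homomorphism defined over $\F$, and suppose that $\gamma(\cX')\geq8$. Then
\begin{equation}
\label{eqmain}
N(\cX)\,\gamma(\cX')\leq2(q+1)\,\delta(u)+6\sqrt q\,\delta(u)^2.
\end{equation}
\end{thm}
\begin{proof}
We may assume that $N(\cX)>0$, so that $\iota$ is defined over $\F$. Write $\delta=\delta(u)$ and $\gamma'=\gamma(\cX')$. Let $A'=u(J)$ and $k=\dim A'$. The image $Y$ of $u\circ\iota$ is a curve defined over $\F$ which contains $0$ and generates $A'$. Let $\cY$ be its nonsingular model, and let $\nu$ be the degree of the induced $\F$-morphism $\cX\to\cY$, which need not be separable. By Result \ref{resrosati}, $\Theta'\cdot Y=\delta/\nu$.

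Put $G=(k!\,\chi(A'))^{1/k}$. Proposition \ref{propcount}, applied to $\cX'$, gives $G\geq\gamma'\geq8$. Moreover,
$$G\geq(k!)^{1/k}>(k+1)/e,$$
since $(k+1)^k/k!=\prod_{i=1}^k(1+1/i)^i<e^k$.

Let $L$ be the restriction of $\mathcal O(3\Theta')$ to $A'$. It has $3^k\chi(A')$ independent sections, and it is very ample by Lefschetz's theorem \cite[Section 17]{Mumford}. With $r$ as in Lemma \ref{leminterp},
$$(3G)^k\leq r(r+1)\cdots(r+k-1)\leq\Bigl(r+\frac{k-1}2\Bigr)^k.$$
Consequently,
\begin{equation}
\label{eqr}
r-2\geq3G-\frac{k+1}2-1>\Bigl(3-\frac e2\Bigr)G-1\geq\frac32\,G\geq\frac32\,\gamma'.
\end{equation}

Under the embedding of $A'$ given by $L$, some translate of $Y$ over $\K$ is a curve of degree $3\delta/\nu$ which spans a projective space of dimension $r-1$. Its geometric genus is the genus $\fg(\cY)$ of $\cY$. From Result \ref{rescastelnuovo} and (\ref{eqr}),
$$\nu\leq\frac{3\delta}{r-1}\leq\frac{2\delta}{\gamma'},\qquad \fg(\cY)\leq\frac{9\delta^2}{2\nu^2(r-2)}\leq\frac{3\delta^2}{\nu^2\gamma'}.$$
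Every rational point of $\cX$ lies over a rational point of $\cY$, and each fibre has at most $\nu$ points. The Hasse-Weil bound for $\cY$ therefore yields
$$N(\cX)\leq\nu\bigl(q+1+2\sqrt q\,\fg(\cY)\bigr)\leq\frac{2(q+1)\delta}{\gamma'}+\frac{6\sqrt q\,\delta^2}{\nu\gamma'}.$$
As $\nu\geq1$, (\ref{eqmain}) follows.
\end{proof}

\section{The defect of a non-maximal curve}
\label{secdefect}
\begin{thm}
\label{thmdefect}
Let $q$ be a square, and let $\cX$ be a non-maximal curve over $\F$ of genus $\fg\geq36\sqrt q$. Then
$$\delta(\cX)\geq\min\left\{\frac{\fg^2}{15q},\,\frac{\fg}{6q^{1/4}}\right\}.$$
\end{thm}
\begin{proof}
Put $\ell=\sqrt q\geq2$ and $\delta=\delta(\cX)$. We may assume that $\delta<\fg$. Then
$$N(\cX)>(2\ell-1)\fg\geq\tfrac32\ell\fg,\qquad N(\cX)-2\fg+2>(2\ell-3)\fg\geq\tfrac12\ell\fg.$$
Since $(\ell+1)^2\leq\frac94\ell^2$, this gives $\gamma(\cX)>2\fg/(9\ell)\geq8$. Apply Theorem \ref{thmnorm} to the homomorphism in Lemma \ref{lemhalf}, which is non-zero as $\delta>0$. We obtain
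$$\tfrac13\fg^2<2(q+1)\delta+6\ell\delta^2.$$
One of the two terms on the right exceeds $\fg^2/6$. If it is the first, then $\delta>\fg^2/(12(q+1))\geq\fg^2/(15q)$. If it is the second, then $\delta>\fg/(6\sqrt\ell)$.
\end{proof}

\begin{cor}
\label{corgap}
Let $q$ be a square with $\sqrt q\geq150$. If $\fg>\frac14(\sqrt q-1)^2$ and $\fg\neq\frac12(q-\sqrt q)$, then
$$N_q(\fg)\leq q+1+2\fg\sqrt q-\frac{\fg}{6q^{1/4}}.$$
\end{cor}
\begin{proof}
By Result \ref{resmaximal}, no curve of genus $\fg$ is maximal. For $\ell=\sqrt q\geq150$, the number $\frac14(\ell-1)^2$ exceeds both $36\ell$ and $\frac52\ell^{3/2}$. Hence Theorem \ref{thmdefect} applies, and the minimum there is the second term.
\end{proof}

\begin{remark}
The quotient of the Hermitian curve by an involution is a maximal curve of genus $\fg_1=\lfloor\frac14(\sqrt q-1)^2\rfloor$; see \cite[Chapter 10]{HKT}. For large $q$ we have $\fg_1/(6q^{1/4})>2\sqrt q$, so Corollary \ref{corgap} gives $N_q(\fg_1+1)<N_q(\fg_1)$. Thus (\ref{eqquestion}) also fails in the range $\fg<\frac12(q-\sqrt q)$, where Ihara's bound does not improve on the Hasse-Weil bound.
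\end{remark}

\section{The genera following those of the Deligne-Lusztig curves}
\label{secDL}
We keep the notation of Result \ref{resDL}. In the three cases, put
$$
\begin{array}{lll}
{\rm(H)}\quad & a=2\sqrt q,\quad & b=1;\\
{\rm(S)} & a=4q, & b=4q_0+1;\\
{\rm(R)} & a=12q^2, & b=18q_0q+7q+6q_0+1.
\end{array}
$$
The optimality of the Suzuki and Ree curves is proved by Serre's explicit formulae; see \cite{Serre,Hansen}. The next lemma interprets the non-negative sum in those formulae as the norm of an endomorphism.

\begin{lem}
\label{lemexplicit}
Let $\cX$ be a curve over $\F$ of genus $\fg>\fg_0$. Then there are a curve $\cX'$ with $\gamma(\cX')=\gamma(\cX)$ and a non-zero homomorphism $u\colon J\to J'$ defined over $\F$ such that
\begin{equation}
\label{eqexplicit}
\delta(u)\leq a(\fg-\fg_0)+b\,(n_0-N(\cX)).
\end{equation}
\end{lem}
\begin{proof}
In Case (H), the right hand side of (\ref{eqexplicit}) equals $\delta(\cX)$, which is positive by Result \ref{resmaximal}(i). The assertion follows from Lemma \ref{lemhalf}.

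In the other two cases we take $\cX'=\cX$. Put $N=N(\cX)$, $\tau=\pi+\pi^\dagger$ and $t_j=\alpha_j+\bar\alpha_j$. Since $\tau^\dagger=\tau$, for every polynomial $P$ with integer coefficients we have
$$\delta(P(\tau))=\sum_{j=1}^{\fg}P(t_j)^2.$$
Let $p_i=q^i+1-M_i$ be the sum appearing in (\ref{eqweil}). Then $p_i\leq q^i+1-N$, and
$$\sum t_j=p_1,\quad\sum t_j^2=p_2+2q\fg,\quad\sum t_j^3=p_3+3qp_1,\quad\sum t_j^4=p_4+4qp_2+6q^2\fg.$$

In Case (S), let $u=\tau+2q_0$. Then
$$\delta(u)=p_2+4q_0p_1+4q\fg\leq(q^2+1-N)+4q_0(q+1-N)+4q\fg.$$
The last expression is $a\fg-bN$ plus a constant, and it vanishes for $(\fg,N)=(\fg_0,n_0)$. This gives (\ref{eqexplicit}). If $u=0$, then $t_j=-2q_0$ for every $j$, so that $M_1=q+1+2q_0\fg$ and $M_2=q^2+1$. Now $M_1\leq M_2$ yields $\fg\leq\fg_0$, a contradiction.

In Case (R), let $u=\tau(\tau+3q_0)$. Then
$$\delta(u)=p_4+6q_0p_3+7qp_2+18q_0qp_1+12q^2\fg.$$
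Replacing each $p_i$ by $q^i+1-N$ gives an upper bound which is $a\fg-bN$ plus a constant. It vanishes for $(\fg,N)=(\fg_0,n_0)$, because
$$12q^2\fg_0=18q_0q^2(q^2-1)+6q^3(q-1).$$
Hence (\ref{eqexplicit}) holds. If $u=0$, then $x$ of the numbers $t_j$ are equal to $-3q_0$ and the remaining $y=\fg-x$ are zero. In that case,
\begin{gather*}
M_1=q+1+3q_0x,\qquad M_2=q^2+1-q(x-2y),\\
M_3=q^3+1,\qquad M_4=q^4+1+q^2(x-2y).
\end{gather*}
From $M_1\leq M_3$ and $M_2\leq M_4$, we have $x\leq q_0(q^2-1)$ and $2y-x\leq q(q-1)$. Therefore
$$2\fg=3x+(2y-x)\leq3q_0(q^2-1)+q(q-1)=2\fg_0,$$
again a contradiction.
\end{proof}

\begin{thm}
\label{thmDL}
There is an absolute constant $c>0$ such that, in each of the cases {\rm(H)}, {\rm(S)} and {\rm(R)},
$$N_q(\fg)\leq N_q(\fg_0)-cq^{3/4}\quad\mbox{whenever}\quad\fg_0<\fg\leq\fg_0+cq^{1/4}.$$
\end{thm}
\begin{proof}
We take $c\leq\frac12$. Finitely many values of $q$ may be disregarded, since for these the range of $\fg$ is empty once $c$ is small enough. In all three cases,
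\begin{equation}
\label{eqsizes}
n_0\geq q^{3/2},\qquad\fg_0=O(n_0q^{-1/2}),\qquad a\leq12\,n_0q^{-1},\qquad b\leq c_1n_0q^{-3/2},
\end{equation}
where $c_1$ is an absolute constant.

Let $\cX$ have genus $\fg$ in the given range, and put $N=N(\cX)$. If $N<n_0/2$, then $n_0-N>\frac12q^{3/2}$ and there is nothing to prove. Otherwise, (\ref{eqgamma}) and (\ref{eqsizes}) give $\gamma(\cX)\geq n_0/(4q)\geq8$ for large $q$. Apply Theorem \ref{thmnorm} to the homomorphism $u$ in Lemma \ref{lemexplicit}. Then
$$\frac{n_0^2}{8q}\leq2(q+1)\,\delta(u)+6\sqrt q\,\delta(u)^2.$$
Hence, for an absolute constant $c_2>0$,
$$\delta(u)\geq c_2\min\{n_0^2q^{-2},\,n_0q^{-3/4}\}=c_2\,n_0q^{-3/4}.$$
Suppose that $c\leq c_2/24$. From (\ref{eqexplicit}) and (\ref{eqsizes}),
$$b\,(n_0-N)\geq\delta(u)-a(\fg-\fg_0)\geq(c_2-12c)\,n_0q^{-3/4}\geq\tfrac12c_2\,n_0q^{-3/4}.$$
Therefore $n_0-N\geq c_2q^{3/4}/(2c_1)$. Since $N_q(\fg_0)=n_0$, the assertion holds provided that also $c\leq c_2/(2c_1)$.
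\end{proof}

\begin{remark}
We do not claim that the exponents $\frac34$ and $\frac14$ are best possible. Also, the proof needs a curve which lies on, or very close to, one of the classical upper bounds. It does not decide whether $N_q(\fg)$ is non-decreasing in $\fg$ when $q$ is a prime.
\end{remark}

\end{document}
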